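\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\bx}{\mathbf x}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bg}{\mathbf g}
\newcommand{\be}{\mathbf e}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ens}{\mathscr D}
\newcommand{\Str}{\mathscr S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\DeclareMathOperator{\sgn}{sgn}

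\begin{document}

\title[Singular alignment]{Singular alignment: from agents to hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the large-crowd limit of alignment dynamics with a singular communication kernel $\phi$, for arbitrary data of finite energy. Vacuum and concentrations are allowed. For linear alignment in any dimension, we prove that the agents always subconverge to a global weak solution of the Euler alignment equations if and only if $\int_0^1r^2\phi(r)\dd r<\infty$. The same condition is necessary and sufficient for every datum to have a weak solution. The limit carries an entropic pressure, which vanishes when $\phi$ is not locally integrable. In particular, the planar fractional Euler alignment system of order $2s$ has global weak solutions for all such data exactly when $s<1/2$. For $p$-alignment with $\phi=r^{-\alpha}$ we obtain global weak solutions in the range $d\le\alpha<2p+1$. The main tool is an enstrophy bound in which pairs of agents are weighted by the difference of their velocity ranks.
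\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction --- singular kernels and the large-crowd limit}\label{sec:intro}

Alignment is the tendency of moving agents to match the velocities of their neighbors. In the model of Cucker \& Smale \cite{CS2007}, and in its nonlinear $p$-alignment version \cite{HHK2010}, the strength of this tendency is a function $\phi$ of the distance. A large crowd is then expected to obey the Euler alignment equations \cite{HT2008}. Kernels that blow up at the origin are of particular interest: for $\phi(r)=r^{-\alpha}$ with $\alpha=d+2sp$, the alignment force is a density-weighted fractional $2p$-Laplacian. We address two questions about such kernels. Does every initial state of finite energy have a global weak solution? And do the agents converge to one?

Global solutions of the fractional system are known in one dimension \cite{ST2017,DKRT2018,Les2019}, and in several dimensions for small data \cite{Shv2019,DMPW2019} or unidirectional flows \cite{LS2021}. At the kinetic level, the large-crowd limit was justified for regular kernels in \cite{HL2009} and for $\alpha<1/2$ in \cite{MP2018}. Recent work on weak solutions and closure in other regimes includes \cite{CCT2026,AL2026,Shv2026}. The results closest to ours are those of Fabisiak \& Peszek \cite{FP2024} and Choi, Fabisiak \& Peszek \cite{CFP2024}. They construct weak solutions as limits of agents, for compactly supported data, within the range $d\le\alpha\le2p$. For linear alignment, $p=1$, this range contains a single multi-dimensional case, $d=\alpha=2$. To our knowledge, no general large-data existence theorem was available for $p=1$, $d\ge2$ and any $s>0$.

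We extend the range to $\alpha<2p+1$, and prove that for linear alignment this is the exact threshold for both questions. Our starting point is the work of Tadmor \cite{Tad2023} on the flocking of strong solutions, whose existence is assumed there. We borrow two ideas from it. The first is to leave the pressure unclosed, and to keep only the dissipation to which it is subject. The second is to use the space-time \emph{enstrophy}, released by the decay of velocity fluctuations under a singular kernel, to control the relative motion of the crowd through H\"older's inequality. In \cite{Tad2023} this second step goes through a Sobolev embedding, which needs a lower bound on the density. We have no such bound, and we replace the embedding by a count of velocity ranks.

In section \ref{sec:fluct} we derive two enstrophy bounds. In section \ref{sec:short} we combine them to show that almost no momentum is transported at short range. Section \ref{sec:pressure} deals with the pressure. The large-crowd limit and the existence theorem are in section \ref{sec:limit}, and non-existence beyond the threshold is in section \ref{sec:beyond}. Two auxiliary lemmas are proved in appendices \ref{app:compact} and \ref{app:line}.

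\subsection{Agent-based description}
Fix $p\ge1$ and set $\bg(\bw):=|\bw|^{2p-2}\bw$. Throughout, $\phi:(0,\infty)\to[0,\infty)$ is continuous and non-increasing. We put $\phi(0):=\phi(0+)\le\infty$, with the convention $\infty\cdot0=0$. We consider $N$ agents in $\R^d$ with masses $m_i>0$, $\sum m_i=1$, governed by
\begin{equation}\label{eq:agents}
\dot\bx_i=\bv_i,\qquad \dot\bv_i=\sum_{j\ne i}m_j\phi_{ij}\,\bg(\bv_j-\bv_i),\qquad \phi_{ij}:=\min\{\phi(r_{ij}),K\},
\end{equation}
where $r_{ij}:=|\bx_i-\bx_j|$ and $K\le\infty$ is a cutoff. A solution means a $C^1$ solution on $[0,\infty)$ along which $\phi_{ij}<\infty$ for $i\ne j$. If $K<\infty$, solutions exist for all data, by Peano's theorem and the energy bound below. The singular system $K=\infty$ is also covered whenever it has a solution. This is the case for $p=1$, $\phi=r^{-\alpha}$, $\alpha\ge1$ and distinct initial positions \cite{CCMP2017}. The crowd is described by its empirical distribution
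\[
f^N_t:=\sum_i m_i\,\delta_{(\bx_i(t),\bv_i(t))}.
\]

\subsection{Hydrodynamic description}
A prime denotes evaluation at $\bx'$, and $r:=|\bx-\bx'|$. The equations expected in the limit are
\begin{equation}\label{eq:hydro}
\left\{\begin{aligned}
&\partial_t\rho+\nabla\cdot(\rho\bu)=0,\\
&\partial_t(\rho\bu)+\nabla\cdot(\rho\bu\otimes\bu+\PP)=\int\phi(r)\,\bg(\bu'-\bu)\rho\rho'\dd\bx' .
\end{aligned}\right.
\end{equation}
Here $\PP=\rho\Theta$, where $\Theta\ge0$ is a symmetric matrix field, and $e:=\frac12\operatorname{trace}\Theta$ is the internal energy. No equation of state is imposed. A \emph{datum} is a probability measure $\rho_0$ on $\R^d$ together with a velocity $\bu_0\in L^2(\rho_0)$.

\begin{definition}[{\bf Weak solution}]\label{def:weak}
A weak solution on $[0,T)$ is a family of probability measures $\rho_t$, with Borel fields $\bu$ and $\Theta\ge0$, which starts from $(\rho_0,\bu_0)$ and satisfies the following for every $t<T$.

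\smallskip\noindent
{\rm(i)} The energy inequality
\begin{multline}\label{eq:entropic}
\int\big(|\bu|^2+2e\big)\dd\rho_t+\int_0^t\!\!\iint\phi(r)\Big(|\bu-\bu'|^{2p}+(2e)^p+(2e')^p\Big)\dd\rho\dd\rho'\dd\tau\\
\le\int|\bu_0|^2\dd\rho_0 .
\end{multline}
{\rm(ii)} Absolute convergence of the alignment term,
\[
\int_0^t\!\!\iint\phi(r)\min\{r,1\}\,|\bu-\bu'|^{2p-1}\dd\rho\dd\rho'\dd\tau<\infty .
\]
{\rm(iii)} The balance laws: for all scalar $\psi$ and vector $\bpsi$ in $C^1_c([0,T)\times\R^d)$,
\begin{align}
\Big[\int\psi\dd\rho\Big]_0^t&=\int_0^t\!\!\int(\partial_t\psi+\bu\cdot\nabla\psi)\dd\rho\dd\tau,\label{eq:mass}\\
\Big[\int\bpsi\cdot\bu\dd\rho\Big]_0^t&=\int_0^t\!\!\int\big(\partial_t\bpsi\cdot\bu+\nabla\bpsi:(\bu\otimes\bu+\Theta)\big)\dd\rho\dd\tau\notag\\
&\quad-\frac12\int_0^t\!\!\iint\phi(r)(\bpsi-\bpsi')\cdot\bg(\bu-\bu')\dd\rho\dd\rho'\dd\tau.\label{eq:mom}
\end{align}
{\rm(iv)} The maximum principle: if $\bu_0$ takes its values in a closed convex set, then so does $\bu(t,\cdot)$, $\rho_t$-a.e.

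\smallskip\noindent
The solution is \emph{global} if $T=\infty$, and \emph{mono-kinetic} if $\PP=0$ for a.e.\ $t$.
\end{definition}

Inequality \eqref{eq:entropic} is the integrated form of Tadmor's entropic pressure condition \cite{Tad2023}. A mono-kinetic solution is a weak solution of the usual pressureless Euler alignment system.

\medskip\noindent
{\bf Two conditions on the kernel}. The first limits the singularity,
\begin{equation}\label{eq:A}
\kappa(\delta):=\int_0^\delta r^{2p}\phi(r)\dd r<\infty,\qquad\delta>0.
\end{equation}
The second says that the kernel is not locally integrable,
\begin{equation}\label{eq:B}
\int_0^1r^{d-1}\phi(r)\dd r=\infty .
\end{equation}
For $\phi=r^{-\alpha}$ they read $\alpha<2p+1$ and $\alpha\ge d$, respectively.

\section{Velocity fluctuations and enstrophy bounds}\label{sec:fluct}

In this section and the next we fix a solution of \eqref{eq:agents}, and a constant $C_0\ge\sum m_i|\bv_i(0)|^2$. Double sums run over $i\ne j$. We abbreviate
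\[
b_{ij}:=\phi_{ij}|\bv_i-\bv_j|^{2p-2}=b_{ji}\ge0,\qquad\text{so that}\qquad \dot\bv_i=\sum_jm_jb_{ij}(\bv_j-\bv_i).
\]

\subsection{Quadratic fluctuations}
By symmetry, every convex $\eta\in C^1(\R^d)$ satisfies
\begin{equation}\label{eq:convex}
\ddt\sum_im_i\eta(\bv_i)=-\frac12\sum_{i,j}m_im_jb_{ij}\big(\nabla\eta(\bv_i)-\nabla\eta(\bv_j)\big)\cdot(\bv_i-\bv_j)\le0 .
\end{equation}
The choice $\eta=|\bv|^2$ gives the usual enstrophy bound,
\begin{equation}\label{eq:ens}
\sum_im_i|\bv_i(t)|^2+\int_0^t\Ens\dd\tau=\sum_im_i|\bv_i(0)|^2\le C_0,\qquad \Ens:=\sum_{i,j}m_im_j\phi_{ij}|\bv_i-\bv_j|^{2p}.
\end{equation}
Since momentum is conserved, $\frac12\int\Ens\dd t$ is the amount by which the energy fluctuations $\frac14\sum m_im_j|\bv_i-\bv_j|^2$ decay.

\subsection{Linear fluctuations and ranks}
We repeat this computation with the first power of the velocity differences. Let $w_i$ be a fixed Cartesian component of $\bv_i$, and set
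\[
\mathscr G:=\sum_{i,j}m_im_j|w_i-w_j|,\qquad \theta_i:=\sum_lm_l\sgn(w_i-w_l),\qquad\sgn0:=0 .
\]
Thus $\theta_i$ is the centered rank of agent $i$. The function $\mathscr G$ is locally Lipschitz, and $\mathscr G(0)\le2\sqrt{C_0}$. For almost every $t$,
\begin{equation}\label{eq:gini}
\ddt\mathscr G=2\sum_im_i\theta_i\dot w_i=-\sum_{i,j}m_im_jb_{ij}(\theta_i-\theta_j)(w_i-w_j).
\end{equation}
Ties cause no difficulty, because $\dot w_i=\dot w_j$ a.e.\ on the set of times where $w_i=w_j$.

Let $\mu_{ij}$ be the total mass of the agents whose component $w_l$ lies in the closed interval with endpoints $w_i$ and $w_j$. Suppose that $w_i>w_j$. Then $\sgn(w_i-w_l)-\sgn(w_j-w_l)$ is at least $1$ for these agents, and is zero for all others. Hence $\theta_i-\theta_j\ge\mu_{ij}$, and \eqref{eq:gini} gives the first half of the next lemma.

\begin{lemma}[{\bf Rank-weighted enstrophy}]\label{lem:rank}
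There holds
\begin{equation}\label{eq:rankens}
\int_0^\infty\sum_{i,j}m_im_j\,b_{ij}\,|w_i-w_j|\,\mu_{ij}\dd t\le2\sqrt{C_0}.
\end{equation}
Moreover, at every time, for every $i$ and every $h>0$,
\begin{equation}\label{eq:count}
\sum_{j:\ \mu_{ij}\le h}m_j\le2h .
\end{equation}
\end{lemma}

To verify \eqref{eq:count}, consider the indices $j$ in the sum with $w_j\ge w_i$, and let $j_*$ be one with the largest $w_j$. All of them lie in $[w_i,w_{j_*}]$, so their total mass is at most $\mu_{ij_*}\le h$. The indices with $w_j<w_i$ are treated in the same way.

\begin{remark}[{\bf Ordered sums}]
Weighted sums of ordered states are known Lyapunov functions in consensus theory; see Hendrickx \& Tsitsiklis \cite{HT2013}, and \cite{HO2016} for related results on a continuum of agents. The functional $\mathscr G$ is one such sum. What we add is the pairing of its dissipation with the count \eqref{eq:count}.
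\end{remark}

\section{Momentum transport at short range}\label{sec:short}

Against a Lipschitz test function, the pairs at distance less than $\delta$ contribute to the momentum balance at most a multiple of
\[
\Str_\delta:=\sum_{i,j:\ 0<r_{ij}<\delta}m_im_j\,\phi_{ij}\,r_{ij}\,|\bv_i-\bv_j|^{2p-1}.
\]
To pass to the limit, we need $\int\Str_\delta\dd t$ to be small with $\delta$, uniformly in $N$. H\"older's inequality and \eqref{eq:ens} reduce this to the smallness of $\sum_{r_{ij}<\delta}m_im_j\phi_{ij}r_{ij}^{2p}$. That is automatic for $\alpha<2p$, and it is false in general for $\alpha\ge2p$. We therefore use H\"older's inequality only on pairs that are close in rank.

Since $|\bv_i-\bv_j|$ is at most the sum of the absolute values of its $d$ components, it suffices to estimate, for one component,
\[
\int_0^T\sum_{0<r_{ij}<\delta}m_im_j\,b_{ij}\,r_{ij}\,|w_i-w_j|\dd t .
\]
Fix $L>0$ and split the pairs into two classes.

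\medskip\noindent
{\bf Pairs far apart in rank, $\mu_{ij}>Lr_{ij}$}. Here $r_{ij}<\mu_{ij}/L$. By \eqref{eq:rankens}, these pairs contribute at most $2\sqrt{C_0}/L$.

\medskip\noindent
{\bf Pairs close in rank, $\mu_{ij}\le Lr_{ij}$}. Denote the sum over this class by $\sum^*$. We have
\[
b_{ij}r_{ij}|w_i-w_j|\le\big(\phi_{ij}|\bv_i-\bv_j|^{2p}\big)^{1-\frac1{2p}}\big(\phi(r_{ij})r_{ij}^{2p}\big)^{\frac1{2p}} .
\]
By H\"older's inequality and \eqref{eq:ens}, the class contributes at most
\begin{equation}\label{eq:holder}
C_0^{1-\frac1{2p}}\Big(\int_0^T{\sum_{i,j}}^{*}m_im_j\,\phi(r_{ij})r_{ij}^{2p}\dd t\Big)^{\frac1{2p}} .
\end{equation}
Fix $i$ and a dyadic radius $\varrho=2^{-l}\delta$, $l\ge0$. The partners $j$ in this class with $\varrho/2\le r_{ij}<\varrho$ satisfy $\mu_{ij}\le L\varrho$. By \eqref{eq:count}, their total mass is at most $2L\varrho$. Since $\phi$ is non-increasing, their share of $\sum^*_jm_j\phi(r_{ij})r_{ij}^{2p}$ is at most
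\[
2L\,\varrho^{2p+1}\phi(\varrho/2)\le2\cdot4^{2p+1}L\int_{\varrho/4}^{\varrho/2}r^{2p}\phi(r)\dd r .
\]
We sum over $l$, and then over $i$ with weights $m_i$. This bounds the time integral in \eqref{eq:holder} by $2\cdot4^{2p+1}LT\kappa(\delta)$.

\medskip
Together, the two classes give
\[
\int_0^T\Str_\delta\dd t\le C\Big(L^{-1}+\big(LT\kappa(\delta)\big)^{\frac1{2p}}\Big).
\]
We may assume $\kappa(\delta)>0$, since otherwise $\phi\equiv0$. The choice $L=(T\kappa(\delta))^{-1/(2p+1)}$ then proves our key estimate.

\begin{proposition}[{\bf Short-range estimate}]\label{prop:short}
Assume \eqref{eq:A}. There is a constant $C=C(d,p,C_0)$ such that every solution of \eqref{eq:agents} satisfies
\begin{equation}\label{eq:short}
\int_0^T\Str_\delta\dd t\le C\big(T\kappa(\delta)\big)^{\frac1{2p+1}},\qquad T,\delta>0 .
\end{equation}
\end{proposition}

The constant does not depend on the number of agents, their masses, their positions or the cutoff. The count \eqref{eq:count} is one-dimensional, which is why $d$ does not appear in \eqref{eq:A}.

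For the pairs with $r_{ij}\ge1$ we use $\phi_{ij}\le\phi(1)$, H\"older's inequality and \eqref{eq:ens}. Adding \eqref{eq:short} with $\delta=1$, we get
\begin{equation}\label{eq:total}
\int_0^T\sum_{i,j}m_im_j\phi_{ij}\min\{r_{ij},1\}|\bv_i-\bv_j|^{2p-1}\dd t\le C\big(T\kappa(1)\big)^{\frac1{2p+1}}+C\big(T\phi(1)\big)^{\frac1{2p}} .
\end{equation}

\section{Entropic pressure with non-integrable kernels}\label{sec:pressure}

According to \eqref{eq:entropic}, internal energy is dissipated with the coefficient $\int\phi(r)\dd\rho'$. We show that this coefficient is infinite when the kernel is not integrable. We use the differentiation theorem for Radon measures $\lambda,\rho$ on $\R^k$ \cite[Chapter 2]{Mat1995}:
\begin{equation}\label{eq:diff}
\lim_{\varrho\to0}\frac{\lambda(B(\bx,\varrho))}{\rho(B(\bx,\varrho))}\quad\text{is finite $\rho$-a.e., and is zero $\rho$-a.e.\ if $\lambda\perp\rho$.}
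\end{equation}
Let $\rho$ be carried by a $k$-dimensional affine subspace, and let $\lambda$ be Lebesgue measure on that subspace. For $\rho$-a.e.\ $\bx$ there are $c,\varrho_0>0$ such that $\rho(B(\bx,\varrho))\ge c\lambda(B(\bx,\varrho))$ for all $\varrho\le\varrho_0$. We integrate this inequality against the measure $-\mathrm d\phi(\varrho)$ on $(0,\varrho_0)$, and find
\[
\int\phi(|\bx-\bx'|)\dd\rho'\ge c\int_{B(\bx,\varrho_0)}\big(\phi(|\bx-\bx'|)-\phi(\varrho_0)\big)\dd\lambda' .
\]
The right side is infinite if $\int_0^1r^{k-1}\phi\dd r=\infty$. This proves the following.

\begin{lemma}[{\bf Vanishing pressure}]\label{lem:pressure}
Let $\rho$ be a probability measure carried by a $k$-dimensional affine subspace, and assume $\int_0^1r^{k-1}\phi(r)\dd r=\infty$. If $e\ge0$ and $\iint\phi(r)e^p\dd\rho\dd\rho'<\infty$, then $e=0$ $\rho$-a.e.
\end{lemma}

In particular, \eqref{eq:B} and \eqref{eq:entropic} force $\PP=0$ for a.e.\ $t$. That kernels with $\alpha\ge d$ enforce a mono-kinetic state was discovered by Fabisiak \& Peszek \cite{FP2024}.

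\section{The large-crowd limit and global weak solutions}\label{sec:limit}

We now take a sequence of solutions of \eqref{eq:agents}, with arbitrary masses and with cutoffs $K_N\to\infty$. The choice $K_N=\infty$ is allowed. We say that the sequence \emph{approximates} the datum $(\rho_0,\bu_0)$ if
\begin{equation}\label{eq:data}
f^N_0\to\rho_0(\mathrm d\bx)\,\delta_{\bu_0(\bx)}(\mathrm d\bv)\ \text{ narrowly},\qquad\int|\bv|^2\dd f^N_0\to\int|\bu_0|^2\dd\rho_0 .
\end{equation}
No separation of the initial positions is required.

\begin{theorem}[{\bf Large-crowd limit}]\label{thm:limit}
Assume \eqref{eq:A}, and assume that either $p=1$ or \eqref{eq:B} holds. Let $f^N$ approximate a datum $(\rho_0,\bu_0)$. Then, along a subsequence, $f^N_t\to f_t$ narrowly for every $t\ge0$. The moments
\[
\rho=\int f\dd\bv,\qquad\rho\bu=\int\bv f\dd\bv,\qquad\PP=\int(\bv-\bu)\otimes(\bv-\bu)f\dd\bv
\]
form a global weak solution of \eqref{eq:hydro}. If \eqref{eq:B} holds, this solution is mono-kinetic.
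\end{theorem}

\begin{proof}
Lemma \ref{lem:compact} below gives a subsequence such that, for every $t$,
\begin{equation}\label{eq:conv}
\int\Psi\dd f^N_t\to\int\Psi\dd f_t\quad\text{for all continuous $\Psi$ with $|\Psi|\le C(1+|\bv|^2)$.}
\end{equation}
Write $f_t=\rho_t(\mathrm d\bx)\sigma_{t,\bx}(\mathrm d\bv)$. Then $\bu$ and $\Theta$ are the mean and the covariance of $\sigma_{t,\bx}$.

\smallskip\noindent
{\bf Step 1. The inequalities}. The sums in \eqref{eq:ens}, \eqref{eq:short} and \eqref{eq:total} are integrals against $f^N_t\otimes f^N_t$. Replace their kernel by $\min\{\phi,\Lambda\}$, which can only decrease them once $K_N\ge\Lambda$. The integrands are then non-negative and lower semicontinuous. We let $N\to\infty$, using Fatou's lemma in time, and then let $\Lambda\to\infty$. It follows that $f$ satisfies \eqref{eq:short} and \eqref{eq:total} with the kernel $\phi$, and that
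\begin{equation}\label{eq:kinenergy}
\int|\bv|^2\dd f_t+\int_0^t\!\!\iint\phi(r)|\bv-\bv'|^{2p}\dd f\dd f'\dd\tau\le\int|\bu_0|^2\dd\rho_0 .
\end{equation}
By Jensen's inequality,
\[
\iint|\bv-\bv'|^{2p}\dd\sigma\dd\sigma'\ge\big(|\bu-\bu'|^2+2e+2e'\big)^p\ge|\bu-\bu'|^{2p}+(2e)^p+(2e')^p .
\]
Hence \eqref{eq:kinenergy} implies property (i) of definition \ref{def:weak}. Similarly, \eqref{eq:total} implies (ii).

For (iv), let $\bu_0$ take its values in a closed convex set $\mathcal C$, and use \eqref{eq:convex} with $\eta=\operatorname{dist}(\cdot,\mathcal C)^2$. By \eqref{eq:conv}, $\int\eta\dd f_t\le\int\eta\dd f_0=0$. So $\sigma_{t,\bx}$ is carried by $\mathcal C$, and its mean lies in $\mathcal C$.

\smallskip\noindent
{\bf Step 2. The balance laws}. The agents satisfy
\begin{multline}\label{eq:momN}
\Big[\int\bpsi\cdot\bv\dd f^N\Big]_0^t=\int_0^t\!\!\int\big(\partial_t\bpsi\cdot\bv+\nabla\bpsi:\bv\otimes\bv\big)\dd f^N\dd\tau\\
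-\frac12\int_0^t\!\!\iint\min\{\phi(r),K_N\}\,(\bpsi-\bpsi')\cdot\bg(\bv-\bv')\dd f^N\dd f^{N\prime}\dd\tau .
\end{multline}
The terms linear in $f^N$ converge by \eqref{eq:conv} and dominated convergence in time. The same argument gives \eqref{eq:mass}.

For the last term, take a continuous function $\chi(r,|\bv-\bv'|)$ with values in $[0,1]$, such that
\[
\chi=1\ \text{ if $r\ge\delta$ and $|\bv-\bv'|\le R$},\qquad\chi=0\ \text{ if $r\le\delta/2$ or $|\bv-\bv'|\ge2R$}.
\]
Once $K_N\ge\phi(\delta/2)$, the integrand multiplied by $\chi$ is bounded, continuous and independent of $N$. This part converges, because $f^N_\tau\otimes f^N_\tau\to f_\tau\otimes f_\tau$ narrowly for every $\tau$. The part multiplied by $1-\chi$ is bounded by
\[
\|\nabla\bpsi\|_\infty\int_0^t\Str_\delta\dd\tau+\frac{2\|\bpsi\|_\infty}R\int_0^t\Ens\dd\tau\le C\big(t\kappa(\delta)\big)^{\frac1{2p+1}}+\frac CR .
\]
This bound is uniform in $N$, and by step 1 it also holds for $f$. We let $N\to\infty$, and then $\delta\to0$ and $R\to\infty$. Thus \eqref{eq:momN} holds for $f$, with the kernel $\phi$.

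\smallskip\noindent
{\bf Step 3. Closure of the alignment term}. If $p=1$, then $\bg$ is linear, and $\iint\bg(\bv-\bv')\dd\sigma\dd\sigma'=\bg(\bu-\bu')$. If \eqref{eq:B} holds, then step 1 and lemma \ref{lem:pressure} with $k=d$ give $\sigma_{t,\bx}=\delta_{\bu(t,\bx)}$ for a.e.\ $t$ and $\rho_t$-a.e.\ $\bx$. The same identity follows. In both cases we arrive at \eqref{eq:mom}.
\end{proof}

Every datum can be approximated. Draw $\bx_1,\bx_2,\ldots$ independently from $\rho_0$, and take $\bv_i=\bu_0(\bx_i)$, $m_i=1/N$ and $K_N=N$. By the strong law of large numbers, \eqref{eq:data} holds almost surely. Specializing to power kernels, we obtain the following.

\begin{corollary}[{\bf Global weak solutions}]\label{cor:exist}
Let $\phi(r)=r^{-(d+2sp)}$ with $p\ge1$ and
\[
0\le s<1-\frac{d-1}{2p}.
\]
For every probability measure $\rho_0$ and every $\bu_0\in L^2(\rho_0)$, the pressureless Euler alignment system has a global weak solution.
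\end{corollary}

For $p=1$ this covers $s<1$ on the line and $s<1/2$ in the plane. In three dimensions it gives a non-empty range for every $p>1$.

\begin{remark}[{\bf Enstrophy limits concentration}]
In the new range $2p<\alpha<2p+1$, these solutions do not collapse to points. Let $H_\Lambda(r):=\int_{\min\{r,1\}}^1\min\{\phi,\Lambda\}^{1/2p}$. If $K_N\ge\Lambda$, then $|\ddt H_\Lambda(r_{ij})|\le\phi_{ij}^{1/2p}|\bv_i-\bv_j|$. H\"older's inequality in time and \eqref{eq:ens} give, in the limit $N\to\infty$,
\[
\|H_\Lambda\|_{L^{2p}(\rho_t\otimes\rho_t)}\le\|H_\Lambda\|_{L^{2p}(\rho_0\otimes\rho_0)}+C_0^{\frac1{2p}}t^{1-\frac1{2p}} .
\]
Letting $\Lambda\to\infty$, we see that $\iint r^{2p-\alpha}\dd\rho_t\dd\rho_t'$ stays finite if it is finite initially, for instance if $\rho_0$ is a bounded density. In that case $\rho_t$ has no atoms. For $p=1$, an estimate of this type for agents appears in \cite{CCMP2017}.
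\end{remark}

\section{Non-existence beyond the threshold}\label{sec:beyond}

We turn to linear alignment and show that \eqref{eq:A} cannot be weakened. When it fails, a crowd spread along a segment is rigid: it can be neither stretched nor torn. The argument has a precedent in the criteria of \cite{Bre2002} for a function to be constant. It also uses the fact that on a line the alignment force is an exact time derivative, which underlies the one-dimensional theory \cite{CCTT2016,ST2017}.

\begin{theorem}[{\bf Non-existence, $p=1$}]\label{thm:non}
Let $p=1$ and $d\ge1$, and assume that
\begin{equation}\label{eq:notA}
\int_0^1r^2\phi(r)\dd r=\infty .
\end{equation}
Let $\rho_0$ be the uniform measure on the segment $[0,1]\be_1$. Let $\bu_0=w_0(x_1)\be_1$, where $w_0:[0,1]\to[0,1]$ is measurable and not a.e.\ constant. Then \eqref{eq:hydro} has no weak solution with this datum on any time interval.
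\end{theorem}

\begin{proof}
Suppose that there is one. By (iv), $\bu=u\be_1$ with $0\le u\le1$. By lemma \ref{lem:line} below, $\rho_t$ is carried by $[0,1+t]\be_1$, and we identify this axis with $\R$. Since \eqref{eq:notA} implies $\int_0^1\phi\dd r=\infty$, lemma \ref{lem:pressure} with $k=1$ gives $\PP=0$ for a.e.\ $t$.

Let $F(t,x):=\rho_t((-\infty,x])$, and let $X(t,a)$, $0<a<1$, be its non-decreasing inverse. Set $H(r):=\int_r^1\sqrt\phi$. Lemma \ref{lem:line} shows that $X(\cdot,a)$ describes the particle path issuing from $a$, and that for every $t$,
\begin{equation}\label{eq:H}
\int_0^1\!\!\int_0^1\Big|H\big(|X(t,a')-X(t,a)|\big)-H\big(|a'-a|\big)\Big|^2\dd a'\dd a<\infty .
\end{equation}

\smallskip\noindent
{\bf Step 1. No stretching}. Fix $t$. Suppose that $\partial_aX(t,a)$ exists at some $a$ and differs from $1$. Then there is $\epsilon\in(0,1)$ such that $z:=|X(t,a')-X(t,a)|$ satisfies $|z-r|\ge\epsilon r$ for all small $r=|a'-a|$. By monotonicity of $\phi$,
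\[
|H(z)-H(r)|\ge\epsilon r\sqrt{\phi(2r)} .
\]
By \eqref{eq:notA}, the inner integral in \eqref{eq:H} diverges at this $a$. Hence $\partial_aX=1$ a.e., and
\begin{equation}\label{eq:nu}
\mathrm dX(t,\cdot)=\mathrm da+\nu_t,
\end{equation}
where $\nu_t\ge0$ is a singular measure on $(0,1)$. In particular $X(t,a')-X(t,a)\ge a'-a$ for $a<a'$. So $\rho_t$ has a density bounded by $1$.

\smallskip\noindent
{\bf Step 2. The impulse across a cut}. Since $\partial_xF=\rho$ and $\partial_tF=-\rho u$, the function $F$ is Lipschitz. Let $\zeta:[0,1]\to[0,1]$ be non-decreasing and $C^1$. Then $\psi:=\zeta(F)$ is Lipschitz, and $\partial_t\psi+u\partial_x\psi=0$ a.e.

We may take $\bpsi=\psi\be_1$ in \eqref{eq:mom}. Indeed, mollify $\psi$ and cut it off away from the support of $\rho$. The derivatives converge boundedly and Lebesgue-a.e., which suffices because $\rho\le1$. The alignment term converges by (ii) and dominated convergence.

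Along the path issuing from $a$ we have $\psi=\zeta(a)$. For two paths with $a<a'$ and distance $z(\tau)>0$, we have $\phi(z)(u'-u)=\phi(z)\dot z$. By Fubini's theorem, which applies by (ii), \eqref{eq:mom} becomes
\begin{equation}\label{eq:cut}
\int_0^1\zeta w_0\dd a-\int\zeta(F)u\dd\rho_t=\iint_{a<a'}\big(\zeta(a')-\zeta(a)\big)Q(a,a')\dd a\dd a',
\end{equation}
where
\[
Q(a,a'):=\int_{a'-a}^{X(t,a')-X(t,a)}\phi(r)\dd r .
\]
By step 1, $Q\ge0$. The left side of \eqref{eq:cut} is at most $1$. Let $\zeta$ tend to the step function with jump at $a_0$. Fatou's lemma gives
\begin{equation}\label{eq:impulse}
\int_0^{a_0}\!\!\int_{a_0}^1Q(a,a')\dd a'\dd a\le1\qquad\text{for every }a_0\in(0,1).
\end{equation}

\smallskip\noindent
{\bf Step 3. No tearing}. Suppose that $\nu_t\ne0$. By \eqref{eq:diff}, there is $a_0\in(0,1)$ such that $\nu_t((a_0-h,a_0+h))\ge3h$ for all $h$ below some small $h_0>0$. Take $a=a_0-h$ and $a'\in(a_0+h,a_0+2h)$, so that $2h<a'-a<3h$. By \eqref{eq:nu},
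\[
X(t,a')-X(t,a)\ge(a'-a)+3h,\qquad\text{and hence}\qquad Q(a,a')\ge3h\,\phi(6h).
\]
The integral in \eqref{eq:impulse} is therefore at least $3\int_0^{h_0}h^2\phi(6h)\dd h=\infty$. This contradiction shows that $\nu_t=0$.

\smallskip\noindent
{\bf Step 4. Conclusion}. We have found that $X(t,a)=a+y(t)$ for every $t$. Thus $Q=0$, and for a.e.\ $t$ we have $u(t,\cdot)=\dot y(t)$ $\rho_t$-a.e. At such a time, \eqref{eq:cut} reads $\int_0^1\zeta(a)\big(w_0(a)-\dot y(t)\big)\dd a=0$. The admissible functions $\zeta$ span $C^1([0,1])$. So $w_0$ is a.e.\ constant, contrary to assumption.
\end{proof}

Theorems \ref{thm:limit} and \ref{thm:non}, together with the fact that every datum can be approximated, answer both questions of the introduction for linear alignment.

\begin{corollary}[{\bf The threshold for linear alignment}]\label{cor:iff}
Let $p=1$ and $d\ge1$. The following are equivalent.
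\begin{itemize}
\item[{\rm(a)}] $\int_0^1r^2\phi(r)\dd r<\infty$.
\item[{\rm(b)}] Every sequence of crowds that approximates a datum has a subsequence converging to a global weak solution, in the sense of theorem \ref{thm:limit}.
\item[{\rm(c)}] Every datum has a weak solution on some time interval.
\end{itemize}
For the fractional kernel $\phi=r^{-(d+2s)}$, $0<s<1$, these statements hold if and only if $d=1$, or $d=2$ and $s<1/2$.
\end{corollary}

\begin{remark}[{\bf What is not proved}]
The datum in theorem \ref{thm:non} is a singular measure when $d\ge2$. For $3\le\alpha<d+2$, we do not decide whether every \emph{bounded} initial density has a global weak solution. We also make no claim about uniqueness, or about the necessity of \eqref{eq:A} when $p>1$.
\end{remark}

\appendix

\section{Compactness of the empirical distributions}\label{app:compact}

\begin{lemma}\label{lem:compact}
Assume \eqref{eq:A} and \eqref{eq:data}. Then there are a subsequence and probability measures $f_t$ such that \eqref{eq:conv} holds for every $t\ge0$.
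\end{lemma}

\begin{proof}
By \eqref{eq:data}, one constant $C_0$ serves for all $N$, and $|\bv|^2$ is uniformly integrable with respect to $f^N_0$. Using \eqref{eq:convex} with $\eta=(|\bv|-R)_+^2$, we get
\[
\sup_{N,t}\int_{|\bv|>2R}|\bv|^2\dd f^N_t\le4\sup_N\int(|\bv|-R)_+^2\dd f^N_0\longrightarrow0\qquad\text{as }R\to\infty .
\]
Also, $\sum m_i|\bx_i(t)-\bx_i(0)|\le t\sqrt{C_0}$. So $\{f^N_t\}_N$ is tight for each $t$.

Let $\Psi\in C^2_c(\R^{2d})$, and write $\Psi_i:=\Psi(\bx_i,\bv_i)$. Then
\[
\ddt\int\Psi\dd f^N_t=\int\bv\cdot\nabla_\bx\Psi\dd f^N_t-\frac12\sum_{i,j}m_im_j\phi_{ij}\big(\nabla_\bv\Psi_i-\nabla_\bv\Psi_j\big)\cdot\bg(\bv_i-\bv_j),
\]
and $|\nabla_\bv\Psi_i-\nabla_\bv\Psi_j|\le C\big(\min\{r_{ij},1\}+|\bv_i-\bv_j|\big)$. By \eqref{eq:ens} and \eqref{eq:total}, the functions $t\mapsto\int\Psi\dd f^N_t$ have uniformly bounded variation on each interval $[0,T]$.

We apply Helly's theorem and a diagonal argument to a countable set of such $\Psi$ that is dense in $C_0(\R^{2d})$. This gives one subsequence along which $f^N_t$ converges vaguely for every $t$. Tightness and the uniform integrability of $|\bv|^2$ upgrade this convergence to \eqref{eq:conv}.
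\end{proof}

\section{Particle paths on a line}\label{app:line}

We use the superposition principle \cite[Theorem 8.2.1]{AGS2008} in the following form. Let $\rho_t$ be a narrowly continuous family of probability measures that solves the continuity equation with a bounded Borel velocity $\bu$. Then there is a random Lipschitz curve $\gamma$ such that $\gamma(t)$ has law $\rho_t$ for every $t$, and almost surely $\dot\gamma=\bu(t,\gamma)$ for a.e.\ $t$. In our setting, narrow continuity follows from \eqref{eq:mass}.

\begin{lemma}\label{lem:line}
Consider a weak solution with the kernel and the datum of theorem \ref{thm:non}, and let $\gamma$ be as above. Then $\rho_t$ is carried by $[0,1+t]\be_1$. The label $a:=\gamma(0)$ is uniform on $(0,1)$, and two independent copies of $\gamma$ almost surely never meet. For every $t$, almost surely
\[
F(t,\gamma(t))=a\qquad\text{and}\qquad\gamma(t)=X(t,a),
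\]
and \eqref{eq:H} holds.
\end{lemma}

\begin{proof}
The first claim follows from $\dot\gamma\in[0,1]\be_1$, and the law of $a$ is $\rho_0$.

Next, $H(0+)=\infty$. Otherwise $r\sqrt{\phi(r)}\le\int_0^r\sqrt\phi$ would be bounded near the origin, contrary to \eqref{eq:notA}.

Let $\gamma'$ be an independent copy of $\gamma$, with label $a'$, and put $z:=\gamma'-\gamma$. Almost surely $z(0)\ne0$. By \eqref{eq:entropic}, $\mathbb E\int_0^t\phi(|z|)\dot z^2\dd\tau<\infty$. Up to the first zero of $z$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\big|H(|z(t)|)-H(|z(0)|)\big|^2\le t\int_0^t\phi(|z|)\dot z^2\dd\tau .
\end{equation}
The right side is almost surely finite and $H(0+)=\infty$, so $z$ never vanishes. Thus the two curves keep their initial order.

Conditioning on $\gamma$, the events $\{\gamma'(t)<\gamma(t)\}$ and $\{\gamma'(t)\le\gamma(t)\}$ both agree with $\{a'<a\}$ up to null sets. Hence $F(t,\gamma(t)-)=F(t,\gamma(t))=a$. For all but countably many $a$, the level set $\{F(t,\cdot)=a\}$ contains at most one point. Therefore $\gamma(t)=X(t,a)$ almost surely. Taking the expectation of \eqref{eq:CS} gives \eqref{eq:H}.
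\end{proof}

\begin{thebibliography}{DMPW2019}

\bibitem[AL2026]{AL2026} J. O. Adeleke and T. M. Leslie, \emph{Unidirectional entropic solutions of the pressureless Euler alignment system}, arXiv:2606.11159.

\bibitem[AGS2008]{AGS2008} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem[Bre2002]{Bre2002} H. Brezis, \emph{How to recognize constant functions. Connections with Sobolev spaces}, Russian Math. Surveys 57 (2002).

\bibitem[CCMP2017]{CCMP2017} J. A. Carrillo, Y.-P. Choi, P. B. Mucha and J. Peszek, \emph{Sharp conditions to avoid collisions in singular Cucker--Smale interactions}, Nonlinear Anal. Real World Appl. 37 (2017).

\bibitem[CCT2026]{CCT2026} J. A. Carrillo, Y.-P. Choi and E. Tadmor, \emph{Lagrangian formulation and Eulerian closure in alignment dynamics}, arXiv:2604.10253.

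\bibitem[CCTT2016]{CCTT2016} J. A. Carrillo, Y.-P. Choi, E. Tadmor and C. Tan, \emph{Critical thresholds in 1D Euler equations with non-local forces}, Math. Models Methods Appl. Sci. 26 (2016).

\bibitem[CFP2024]{CFP2024} Y.-P. Choi, M. Fabisiak and J. Peszek, \emph{Alignment with nonlinear velocity couplings: collision-avoidance and micro-to-macro mean-field limits}, arXiv preprint, 2024.

\bibitem[CS2007]{CS2007} F. Cucker and S. Smale, \emph{Emergent behavior in flocks}, IEEE Trans. Automat. Control 52 (2007).

\bibitem[DMPW2019]{DMPW2019} R. Danchin, P. B. Mucha, J. Peszek and B. Wr\'oblewski, \emph{Regular solutions to the fractional Euler alignment system in the Besov spaces framework}, Math. Models Methods Appl. Sci. 29 (2019).

\bibitem[DKRT2018]{DKRT2018} T. Do, A. Kiselev, L. Ryzhik and C. Tan, \emph{Global regularity for the fractional Euler alignment system}, Arch. Ration. Mech. Anal. 228 (2018).

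\bibitem[FP2024]{FP2024} M. Fabisiak and J. Peszek, \emph{Inevitable monokineticity of strongly singular alignment}, Math. Ann. 390 (2024).

\bibitem[HHK2010]{HHK2010} S.-Y. Ha, T. Ha and J.-H. Kim, \emph{Emergent behavior of a Cucker--Smale type particle model with nonlinear velocity couplings}, IEEE Trans. Automat. Control 55 (2010).

\bibitem[HL2009]{HL2009} S.-Y. Ha and J.-G. Liu, \emph{A simple proof of the Cucker--Smale flocking dynamics and mean-field limit}, Commun. Math. Sci. 7 (2009).

\bibitem[HT2008]{HT2008} S.-Y. Ha and E. Tadmor, \emph{From particle to kinetic and hydrodynamic descriptions of flocking}, Kinet. Relat. Models 1 (2008).

\bibitem[HO2016]{HO2016} J. M. Hendrickx and A. Olshevsky, \emph{On symmetric continuum opinion dynamics}, SIAM J. Control Optim. 54 (2016).

\bibitem[HT2013]{HT2013} J. M. Hendrickx and J. N. Tsitsiklis, \emph{Convergence of type-symmetric and cut-balanced consensus seeking systems}, IEEE Trans. Automat. Control 58 (2013).

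\bibitem[LS2021]{LS2021} D. Lear and R. Shvydkoy, \emph{Unidirectional flocks in hydrodynamic Euler alignment system II: singular models}, Commun. Math. Sci. 19 (2021).

\bibitem[Les2019]{Les2019} T. M. Leslie, \emph{Weak and strong solutions to the forced fractional Euler alignment system}, Nonlinearity 32 (2019).

\bibitem[Mat1995]{Mat1995} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem[MP2018]{MP2018} P. B. Mucha and J. Peszek, \emph{The Cucker--Smale equation: singular communication weight, measure-valued solutions and weak-atomic uniqueness}, Arch. Ration. Mech. Anal. 227 (2018).

\bibitem[Shv2019]{Shv2019} R. Shvydkoy, \emph{Global existence and stability of nearly aligned flocks}, J. Dynam. Differential Equations 31 (2019).

\bibitem[Shv2026]{Shv2026} R. Shvydkoy, \emph{On kinetic alignment models with rough communication kernel}, arXiv:2610.41047.

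\bibitem[ST2017]{ST2017} R. Shvydkoy and E. Tadmor, \emph{Eulerian dynamics with a commutator forcing}, Trans. Math. Appl. 1 (2017).

\bibitem[Tad2023]{Tad2023} E. Tadmor, \emph{Swarming: hydrodynamic alignment with pressure}, Bull. Amer. Math. Soc. 60 (2023).

\end{thebibliography}

\end{document}
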